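\documentclass[12pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\def\QQ{\mathbb{Q}}
\def\RR{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\g{\mathfrak{g}}
\def\vf{\varphi}
\def\ve{\varepsilon}
\def\cO{\mathcal{O}}
\def\GR{G(\RR)^{\circ}}
\def\tF{\tilde{F}}
\def\tW{\tilde{W}}
\def\Dp{D^{\mathrm{pol}}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Gr}{Gr}

\begin{document}

\title{Naive boundary strata without the $SL_{2}$-orbit theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Kerr and Pearlstein describing
which real orbits in the boundary of a Mumford-Tate domain contain the limit
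of a nilpotent orbit. An example for $Sp_{6}$ shows that the positivity
condition in that theorem must specify a connected component.
\end{abstract}
\maketitle

\section{Introduction}

In \cite{KP}, Kerr and Pearlstein asked which $\GR$-orbits in the boundary of
a Mumford-Tate domain $D\subset\check{D}$ can be reached by a degenerating
Hodge structure. Their answer is a criterion, in terms of linear algebra at
one point, for such a \emph{boundary stratum} to contain the \emph{naive
limit} $\lim_{y\to\infty}e^{iyN}\tF$ of a nilpotent orbit. The strata which do
have since been studied in \cite{GGR,Ro,KPR}.

The proof in \cite{KP} is a reduction to the theory of limiting mixed Hodge
structures. Its main input is Schmid's theorem that a nilpotent orbit defines
a polarized mixed Hodge structure \cite[Thm. 6.16]{Sc}, a consequence of the
$SL_{2}$-orbit theorem. It also draws on \cite{CKS} for the converse, for
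Deligne's bigrading and $\delta$-splitting, and for the limit of an
$SL_{2}$-orbit. The most direct route to Schmid's theorem that we know of is
due to Sabbah and Schnell \cite{SS}, who treat arbitrary complex variations.
They estimate the Hodge norm using Ahlfors' lemma, harmonic bundles, and a
comparison with model variations built from representations of
$\mathfrak{sl}_{2}$. They then rescale the period map and analyze its limit.

We borrow from \cite{SS} the plan of estimating first and rescaling
afterwards. Our point is that the criterion concerns only nilpotent orbits,
along which the Hodge metric is a \emph{rational function} of $y$, and that
this makes the analysis unnecessary. Ahlfors' lemma is replaced by the bound
$\rho'=O(|\rho|/y)$ for a rational function $\rho$, and the model variations
by a Vandermonde matrix. A second rescaling finds the naive limit, with no
need for a canonical splitting. No result on degenerations or on mixed Hodge
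structures is assumed. Beyond textbook material we quote only two basic facts
on real orbits from \cite{Wo}, stated in $\S2$.

\subsection*{Summary:}

Every flag $F\in\check{D}$ has a bigrading $\g=\oplus\g^{p,q}$ and a real
filtration $\tW(F)$. A boundary stratum is called (cf.\ Definition
\ref{def main})
\begin{itemize}
\item \emph{rational} if $\tW(F)$ is defined over $\QQ$ at one of its points;
\item \emph{polarizable} if, at one of its points, some
$\hat{N}\in\g_{\RR}^{-1,-1}$ satisfies the hard Lefschetz and Hodge-Riemann
conditions; and
\item \emph{$D$-polarizable} if this $\hat{N}$ can be chosen with
$e^{i\hat{N}}F\in D$.
\end{itemize}
Write $\hat{B}(N)$ for the set of naive limits of a component of the space of
nilpotent orbits with monodromy logarithm $N$.

\begin{thm*}
Let $\cO$ be a boundary stratum of $D$.

(a) For $\cO$ to contain some $\hat{B}(N)$ with $N\in\g_{\QQ}$, it is
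necessary and sufficient that $\cO$ be rational and $D$-polarizable.

(b) If $\cO$ has real codimension one, then it is $D$-polarizable.
\end{thm*}

This and its real counterpart (Theorem \ref{thm real}) correspond to
\cite[Thm. 5.13, Prop. 5.14(i), Thm. 5.15]{KP}, with one correction: the
condition stated there is ``polarizable''. The locus $\Dp\subset\check{D}$ of
polarized flags can have components other than $D$, and a stratum is
polarizable exactly when it is $D'$-polarizable for some component $D'$ (Lemma
\ref{lem pol}). Applying the Theorem to each component, we recover the
statement of \cite{KP} as written, provided nilpotent orbits are allowed to
lie anywhere in $\Dp$. If they must lie in $D$, then ``rational and
polarizable'' is not sufficient, as we show in $\S6$.

In $\S3$ we rescale a nilpotent orbit to one which is homogeneous under
dilations. These are analyzed in $\S4$, and the Theorem is deduced in $\S5$.

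\section{Preliminaries}

Let $G$ be a connected semisimple adjoint group over $\QQ$, with Lie algebras
$\g_{\QQ}\subset\g_{\RR}\subset\g=\g_{\CC}$ and Killing form $B$. We view
$\GR=\mathrm{Aut}(\g_{\RR})^{\circ}$ as a closed subgroup of $SL(\g_{\RR})$,
and let $\g$ act on itself by brackets. Thus $Nv=[N,v]$ and
$y^{H}=e^{(\log y)H}$.

A \emph{grading element} of a decreasing filtration $F$ of $\g$ is a
semisimple $E\in\g$ with integer eigenvalues, such that $F^{p}$ is the sum of
the eigenspaces with eigenvalue $\geq p$. The compact dual $\check{D}$ is the
$G(\CC)$-orbit of a filtration which has one. It is projective, the isotropy
algebra of $F\in\check{D}$ is $F^{0}$, and we have
$[F^{p},F^{q}]\subset F^{p+q}$ and $(F^{p})^{\perp}=F^{1-p}$. As in \cite{KP},
we assume bracket-generation: the $(-1)$-eigenspace of $E$ generates the sum
of the negative eigenspaces. This is used only in Proposition \ref{prop one}.

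A flag $\vf\in\check{D}$ is \emph{polarized} if it is split by a decomposition
$\g=\oplus\g_{\vf}^{p}$ which is orthogonal for $S(u,v):=-B(u,\bar{v})$, with
$(-1)^{p}S>0$ on $\g_{\vf}^{p}$. In this case
$\g_{\vf}^{p}=\vf^{p}\cap\overline{\vf^{-p}}$ and
$\g=\vf^{p}\oplus\overline{\vf^{1-p}}$. The $\g_{\vf}^{p}$ are the eigenspaces
of a grading element $E_{\vf}$, and $J_{\vf}:=iE_{\vf}$ is real. The Weil
operator and the Hodge norm on $\g_{\RR}$ are
\[
\theta_{\vf}:=e^{\pi J_{\vf}}\in\GR,\qquad|v|_{\vf}^{2}:=-B(v,\theta_{\vf}v).
\]
The domain $D$ is a $\GR$-orbit of polarized flags. Since
$|gv|_{g\vf}=|v|_{\vf}$ for $g\in\GR$, the volume form of $|\cdot|_{\vf}$ and
the norms of $J_{\vf}$, of $B$ and of the bracket do not depend on $\vf\in D$.

We use two facts from \cite[\S2]{Wo}: $\GR$ has finitely many orbits in
$\check{D}$; and for each $F\in\check{D}$, the algebra $F^{0}$ contains a
conjugation-stable Cartan subalgebra of $\g$. By the latter, $F$ has a grading
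element $E$ commuting with $\bar{E}$. For any such $E$, we call the joint
eigenspace decomposition $\g=\oplus\g^{p,q}$ of $(E,\bar{E})$ a
\emph{bigrading} of $F$. Then $\overline{\g^{p,q}}=\g^{q,p}$, and $B$ pairs
$\g^{p,q}$ perfectly with $\g^{-p,-q}$. A bigrading is determined by $F$ and
the real element $Y:=E+\bar{E}\in F^{0}$, because
\begin{equation}\label{eq unique}
\g^{p,q}=F^{p}\cap\overline{F^{q}}\cap\ker(Y-p-q).
\end{equation}
The filtration
\[
\tW_{-j}(F):=\sum_{p}F^{p}\cap\overline{F^{j-p}}=\bigoplus_{p+q\geq j}\g^{p,q}
\]
depends on $F$ alone. As $\g_{\RR}+F^{0}$ contains $\overline{F^{0}}$, we have
\begin{equation}\label{eq normal}
\g=(\g_{\RR}+F^{0})\oplus i\Lambda_{\RR},\qquad\Lambda:=\bigoplus_{p,q<0}\g^{p,q}.
\end{equation}
So the orbit of $F$ has real codimension $\dim_{\CC}\Lambda$. In particular,
the orbits of polarized flags are open, and are the components of their union
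$\Dp$.

\begin{defn}
A \emph{nilpotent orbit} is a pair $(N,\tF)$, with $\tF\in\check{D}$ and
$N\in\tF^{-1}\cap\g_{\RR}$ nilpotent, such that $e^{iyN}\tF\in D$ for
$y\gg0$. Its \emph{naive limit} is the value at $z=\infty$ of the algebraic
curve $z\mapsto e^{zN}\tF$. For fixed $N$ such flags $\tF$ form a set
$\tilde{B}(N)$, and $\hat{B}(N)$ denotes the set of naive limits of a
connected component of $\tilde{B}(N)$.\footnote{This agrees with
\cite[\S5.3]{KP}, where $\hat{B}(N)$ is the orbit of a connected group.}
\end{defn}

As usual, $W(N)$ is the unique increasing filtration of $\g$ for which
$NW_{k}\subset W_{k-2}$ and $N^{k}:\Gr_{k}\to\Gr_{-k}$ is bijective for all
$k\geq0$.

\begin{defn}\label{def main}
A $\GR$-orbit $\cO\subset\partial D$ is \emph{rational} if $\tW(F)$ is defined
over $\QQ$ for some $F\in\cO$. It is \emph{polarizable} if there are
$F\in\cO$, a bigrading of $F$, and $\hat{N}\in\g_{\RR}^{-1,-1}$ such that,
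whenever $j=p+q\geq0$,
\begin{enumerate}
\item[(i)] $\hat{N}^{j}:\g^{p,q}\to\g^{-q,-p}$ is bijective; and
\item[(ii)] $i^{-j}(-1)^{p+1}B(v,\hat{N}^{j}\bar{v})>0$ for all nonzero $v$ in
$P^{p,q}:=\g^{p,q}\cap\ker\hat{N}^{j+1}$.
\end{enumerate}
It is \emph{$D$-polarizable} if these can be chosen with $e^{i\hat{N}}F\in D$.
\end{defn}

By the next lemma, the last condition implies (i) and (ii). The lemma is well
known (cf.\ \cite[\S3]{CKS}), and the first paragraph of the proof follows
\cite{KP}.

\begin{lem}\label{lem pol}
An element $N\in\g_{\RR}^{-1,-1}$ satisfies (i) and (ii) if and only if
$\vf:=e^{iN}F$ is polarized.
\end{lem}

\begin{proof}
Suppose $\vf$ is polarized. If $v\in\g^{p,q}$ and $N^{j}v=0$, then
$e^{2iN}v\in\overline{F^{1-p}}$, so that
$e^{iN}v\in\vf^{p}\cap\overline{\vf^{1-p}}=0$. Since
$\dim\g^{p,q}=\dim\g^{-q,-p}$, (i) follows.

We may therefore assume (i). Choose a basis of each $P^{p,q}$ orthogonal for
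the Hermitian form in (ii). By the Lefschetz decomposition, $\g$ is the
$S$-orthogonal sum of the strings $\langle v,Nv,\ldots,N^{j}v\rangle$
generated by the basis vectors. Identify such a string with the polynomials of
degree $\leq j$, so that $v=x^{j}$ and $N=d/dx$. On it, $S$ is proportional to
the $j$-th symmetric power of the Hermitian form in which $x\pm i$ are
orthogonal with squares $\pm1$. Indeed, both forms are $N$-invariant and pair
$N^{a}v$ with $N^{b}v$ only when $a+b=j$. Hence the vectors
$e_{a}:=(x+i)^{j-a}(x-i)^{a}$ are orthogonal, and $S(e_{a},e_{a})$ is a
positive multiple of $(-1)^{a}S(e_{0},e_{0})$. Moreover, $e_{0},\ldots,e_{a}$
span the part of $\vf^{p-a}$ in the string. So $\vf$ is polarized exactly when
\[
(-1)^{p}S(e_{0},e_{0})=(-1)^{p+1}B(v,e^{-2iN}\bar{v})
=\frac{2^{j}}{j!}\,i^{-j}(-1)^{p+1}B(v,N^{j}\bar{v})
\]
is positive for every string.
\end{proof}

If $N\in\g_{\RR}^{-1,-1}$ and $e^{iN}F\in D$, then
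\begin{equation}\label{eq scale}
e^{iyN}F=y^{-Y/2}e^{iN}F\in D\qquad\text{for all }y>0.
\end{equation}
We then call the nilpotent orbit $(N,F)$ \emph{split}. By (i),
$W(N)_{k}=\oplus_{p+q\leq k}\g^{p,q}$, so it is an $SL_{2}$-orbit in the sense
of \cite{KP}.

\section{From Hodge norms to gradings}

Given $\vf\in D$, any $N\in\vf^{-1}\cap\g_{\RR}$ has only three Hodge
components, $N^{\pm}\in\g_{\vf}^{\pm1}$ and $N^{0}\in\g_{\vf}^{0}$. We shall
work with the real elements
\[
T_{1}:=N^{+}+N^{-},\qquad T_{2}:=i(N^{+}-N^{-}),\qquad T_{3}:=N^{0}.
\]
Here $N=T_{1}+T_{3}$, and $\theta_{\vf}$ negates $T_{1},T_{2}$ and fixes
$T_{3}$. Writing $J=J_{\vf}$, we have
\begin{equation}\label{eq T}
\begin{gathered}
{[J,T_{1}]}=T_{2},\qquad[J,T_{2}]=-T_{1},\qquad[J,T_{3}]=0,\\
iN+T_{2}=iT_{3}+2iN^{+}\in\vf^{0}.
\end{gathered}
\end{equation}

For the rest of this section, fix $\tF\in\check{D}$, a nilpotent
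$N\in\tF^{-1}\cap\g_{\RR}$, and $\omega\in\{0,\infty\}$, and assume that
\begin{equation}\label{eq setting}
F_{y}:=e^{iyN}\tF\in D\qquad\text{for all }y>0\text{ near }\omega.
\end{equation}
(The case $\omega=0$ is needed only for condition (A) of Theorem
\ref{thm real}.) Limits and estimates are taken as $y\to\omega$, and
$a\asymp b$ means that $a=O(b)$ and $b=O(a)$.

\subsection{Growth of the Hodge norm}

Write $J_{y}$ and $|\cdot|_{y}$ for the objects attached to $F_{y}$. The
subspaces $F_{y}^{p}$ and $\overline{F_{y}^{1-p}}$ have bases polynomial in
$y$, so the projection onto the first along the second is rational in $y$.
Hence \emph{$J_{y}$ and the quadratic form $|\cdot|_{y}^{2}$ are rational in
$y$.} This yields the case of the distance-decreasing property
\cite[Cor. 3.17]{Sc} that we need.

\begin{lem}\label{lem speed}
We have $|N|_{y}=O(1/y)$, and $|v|_{2y}\asymp|v|_{y}$ uniformly in $v$.
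\end{lem}

\begin{proof}
Form $T_{1},T_{2},T_{3}$ at $F_{y}$. By \eqref{eq T}, the curves
$s\mapsto F_{y+s}$ and $s\mapsto e^{-sT_{2}}F_{y}$ have the same velocity at
$s=0$. By equivariance,
\[
\frac{dJ_{y}}{dy}=[-T_{2},J_{y}]=-T_{1},\qquad
\Big|\frac{d}{dy}|v|_{y}\Big|\leq|T_{2}v|_{y}=O(|N|_{y}|v|_{y}).
\]
Since $N$ is nilpotent, $0=B(N,N)=|T_{1}|_{y}^{2}-|T_{3}|_{y}^{2}$. So the
rational function $\rho(y):=B(N,J_{y})$ has derivative
$-|T_{1}|_{y}^{2}=-\frac{1}{2}|N|_{y}^{2}$, and
\[
|N|_{y}^{2}=-2\rho'=O(|\rho|/y)=O(|N|_{y}/y).
\]
This is the first claim. It gives $\frac{d}{dy}\log|v|_{y}=O(1/y)$, which we
integrate from $y$ to $2y$ to get the second.
\end{proof}

Next we use a variant of the familiar principle that a dilation-invariant
module is graded.

\begin{lem}\label{lem basis}
There are a basis $v_{1},\ldots,v_{m}$ of $\g_{\RR}$ and integers $k_{a}$ with
$\sum k_{a}=0$ such that $|\sum c_{a}v_{a}|_{y}^{2}\asymp\sum c_{a}^{2}y^{k_{a}}$,
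uniformly in $c\in\RR^{m}$.
\end{lem}

\begin{proof}
Let $s(y)=\sum_{j=0}^{d}s_{j}y^{j}$ be a polynomial with coefficients in
$\g_{\RR}$. For each $\ell$, Lemma \ref{lem speed} and the rationality of
$|s(y)|_{y}^{2}$ give
\[
|s(2^{\ell}y)|_{y}\asymp|s(2^{\ell}y)|_{2^{\ell}y}\asymp|s(y)|_{y}.
\]
Inverting a Vandermonde matrix expresses $s_{j}y^{j}$ as a constant linear
combination of $s(y),s(2y),\ldots,s(2^{d}y)$. Therefore
\begin{equation}\label{eq monomial}
|s_{j}y^{j}|_{y}=O(|s(y)|_{y}).
\end{equation}

Gram-Schmidt over $\RR(y)$ produces, after clearing denominators, an
orthogonal basis of polynomials $s^{1},\ldots,s^{m}$. With determinants taken
in the common volume form,
\[
\prod_{a}|s^{a}(y)|_{y}=|\det(s^{1}(y),\ldots,s^{m}(y))|\asymp y^{e},
\]
where $y^{e}$ is the dominant monomial of the determinant. By multilinearity,
we can select a monomial $v_{a}y^{j_{a}}$ from each $s^{a}$ so that
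$\sum j_{a}=e$ and $\det(v_{1},\ldots,v_{m})\neq0$. Then
$\prod|v_{a}|_{y}=O(1)$ by \eqref{eq monomial}, whence
$\prod|v_{a}|_{y}\asymp1$ by Hadamard's inequality. Thus the unit vectors
$v_{a}/|v_{a}|_{y}$ have determinant bounded away from zero, which forces
$|\sum c_{a}v_{a}|_{y}^{2}\asymp\sum c_{a}^{2}|v_{a}|_{y}^{2}$. Finally, each
$|v_{a}|_{y}^{2}$ is rational, hence $\asymp y^{k_{a}}$ for an integer $k_{a}$.
\end{proof}

\subsection{Rescaling}

Define the \emph{growth filtration} of $\g_{\RR}$ (and, by complexification, of
$\g$) by
\[
W_{k}:=\{v:|v|_{y}^{2}=O(y^{k})\},\qquad
\Gr_{k}:=W_{k}/\{v:|v|_{y}^{2}=o(y^{k})\}.
\]
It is increasing if $\omega=\infty$ and decreasing if $\omega=0$. Say that
$H\in\g_{\RR}$ \emph{grades} $W$ if it preserves $W$ and acts by $k$ on each
$\Gr_{k}$. Such an $H$ is diagonalizable, with eigenspaces $\g_{k}$ splitting
$W$. For $F\in\check{D}$ we then put
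\[
\gr F:=\lim_{y\to\omega}y^{H/2}F\in\check{D}.
\]
This is the unique $H$-stable flag inducing the same filtration as $F$ on
$\Gr=\oplus\Gr_{k}$.

\begin{prop}\label{prop rescale}
Some $H\in\g_{\RR}$ grades $W$. For any such $H$, let $n$ be the component of
$N\in W_{-2}$ in $\g_{-2}$. Then $n\in(\gr\tF)^{-1}$ and $e^{in}\gr\tF\in D$.
\end{prop}

\begin{proof}
The bracket is uniformly bounded, so $[W_{j},W_{k}]\subset W_{j+k}$ and $\Gr$
is a graded Lie algebra. By Lemma \ref{lem basis}, the $v_{a}$ induce a basis
of $\Gr$, and the matrix
\[
\big(y^{-(k_{a}+k_{b})/2}B(v_{a},v_{b})\big)_{a,b}
\]
is bounded, with constant nonzero determinant. Its limit retains only the
entries with $k_{a}+k_{b}=0$, and so is the matrix of the Killing form of
$\Gr$. Hence $\Gr$ is semisimple, and the derivation acting by $k$ on
$\Gr_{k}$ is given by an element of $\Gr_{0}$. Any lift of it to $W_{0}$
grades $W$.

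Now let $H$ grade $W$, and fix $\vf_{0}\in D$. The maps
\[
y^{-H/2}:(\g_{\RR},|\cdot|_{\vf_{0}})\to(\g_{\RR},|\cdot|_{y})
\]
are bounded and preserve volume, so their inverses are bounded too. If we
write $y^{H/2}F_{y}=g_{y}\vf_{0}$ with $g_{y}\in\GR$, this says that
$g_{y}^{\pm1}$ is bounded. So $y^{H/2}F_{y}$ stays in a compact subset of $D$.
On the other hand, $N\in W_{-2}$ by Lemma \ref{lem speed}, so the elements
$N_{y}:=y\cdot y^{H/2}N$ of $y^{H/2}\tF^{-1}$ tend to $n$. Therefore
$n\in(\gr\tF)^{-1}$, and
\[
y^{H/2}F_{y}=e^{iN_{y}}y^{H/2}\tF\longrightarrow e^{in}\gr\tF.\qedhere
\]
\end{proof}

\section{Split orbits and naive limits}

\subsection{The bigrading of a rescaled limit}

We first show that the pair $(n,\gr\tF)$ is split. The statement is a form of
the linear algebra step in \cite{SS}, and as far as we know goes back to
Deligne (cf.\ \cite{CK}). It follows from a single sum of squares.

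\begin{lem}\label{lem split}
Let $F\in\check{D}$, $H\in F^{0}\cap\g_{\RR}$ and $n\in F^{-1}\cap\g_{\RR}$.
Suppose that $H$ has real eigenvalues, $[H,n]=-2n$, and $\vf:=e^{in}F\in D$.
Then $F$ has a bigrading with $Y=H$ and $n\in\g^{-1,-1}$. Moreover,
$\theta_{\vf}H=-H$ and $\theta_{\vf}\g^{p,q}=\g^{-q,-p}$.
\end{lem}

\begin{proof}
Form $T_{1},T_{2},T_{3}$ for $n$ at $\vf$, and write $\theta=\theta_{\vf}$.
Since $e^{in}H=H+2in$ lies in $\vf^{0}$, so does $Z:=H-2T_{2}$, by
\eqref{eq T}. Being real, $Z$ lies in $\g_{\vf}^{0}$. Separate the relation
\[
[Z+2T_{2},T_{1}+T_{3}]=-2(T_{1}+T_{3})
\]
into its $\theta$-odd and $\theta$-even parts, and also apply $J$ to the odd
part. This gives
\begin{equation}\label{eq three}
\begin{aligned}
2[T_{2},T_{3}]&=-ZT_{1}-2T_{1},\\
2[T_{3},T_{1}]&=-ZT_{2}-2T_{2},\\
2[T_{1},T_{2}]&=ZT_{3}+2T_{3}.
\end{aligned}
\end{equation}
The alternating form $B(\cdot,[\cdot,\cdot])$ is $Z$-invariant and
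$B(ZT_{a},T_{a})=0$, so
\begin{align*}
0&=B(ZT_{1},[T_{2},T_{3}])+B(ZT_{2},[T_{3},T_{1}])+B(ZT_{3},[T_{1},T_{2}])\\
&=-\tfrac{1}{2}\big(|ZT_{1}|_{\vf}^{2}+|ZT_{2}|_{\vf}^{2}+|ZT_{3}|_{\vf}^{2}\big).
\end{align*}
In particular $H$ commutes with $T_{2}$. Now $T_{2}$ is symmetric for the
Hodge norm, so $Z=H-2T_{2}$ has real eigenvalues. As $Z$ is skew-symmetric,
$Z=0$.

Comparing \eqref{eq three} with \eqref{eq T}, we see that the imaginary element
\[
\zeta:=-i(J+T_{3})=E_{\vf}-iT_{3}
\]
commutes with every $T_{a}$. Put $E:=T_{2}+\zeta=\frac{1}{2}H+\zeta$. By
\eqref{eq T},
\[
e^{in}E=T_{2}+in+\zeta=E_{\vf}+2in^{+}=e^{-2in^{+}}E_{\vf}.
\]
As $e^{-2in^{+}}$ fixes $\vf$, it follows that $E$ is a grading element of
$F$. It commutes with $\bar{E}=T_{2}-\zeta$, and we have $E+\bar{E}=H$,
$[E,n]=[\bar{E},n]=-n$ and $\theta E=-\bar{E}$. These give all the assertions.
\end{proof}

\subsection{The limiting flag}

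The following description of the naive limit is equivalent to the one in
\cite[\S5.1]{KP}. We obtain it by rescaling with $\bar{E}$ instead of $Y$.

\begin{lem}\label{lem limit}
Let $(n,F)$ be a split nilpotent orbit, $\vf:=e^{in}F$, and
$W_{k}:=\oplus_{a+b\leq k}\g^{a,b}$. Suppose that $\tF\in\check{D}$ induces the
same filtration as $F$ on $\Gr^{W}$, and that $N\in\tF^{-1}$ is congruent to
$n$ modulo $W_{-3}$. Then
\[
\lim_{y\to\infty}e^{iyN}\tF^{p}=\sum_{k}\tF^{p+k}\cap W_{k}.
\]
This flag induces the same filtration as $\theta_{\vf}F$ on $\Gr^{W}$, and
equals $\theta_{\vf}F$ if $\tF=F$.
\end{lem}

\begin{proof}
Fix $p$, and put $A:=\oplus_{b\leq-p}\g^{a,b}$ and
$A':=\oplus_{b>-p}\g^{a,b}=\overline{F^{1-p}}$. Then
$A=\sum_{k}F^{p+k}\cap W_{k}$, and $A=\theta_{\vf}F^{p}$ by Lemma
\ref{lem split} (with $H=Y$) and \eqref{eq unique}. Lifting a basis of each
$\g^{a,b}$ to $\tF^{a}\cap W_{a+b}$ defines a linear map $u:\g\to\g$ which
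preserves $W$, is the identity on $\Gr^{W}$, and carries $F$ to $\tF$. Set
$M:=u^{-1}\circ N\circ u$. Since $e^{iyN}\tF=ue^{iyM}F$, it suffices to show
that $e^{iyM}F^{p}\to A$.

The operator $M-n$ lowers $F$ by at most $1$ and $W$ by at least $3$. Its
components therefore have bidegrees $(a,b)$ with $a\geq-1$ and $a+b\leq-3$,
so $b\leq-2$. Hence $y\cdot y^{\bar{E}}My^{-\bar{E}}\to n$. As $y^{\bar{E}}$
fixes $F$, we get
\[
y^{\bar{E}}e^{iyM}F^{p}\longrightarrow\vf^{p}.
\]
By \eqref{eq scale} we have $\g=e^{in/2}F^{p}\oplus e^{-in/2}A'$, and applying
$e^{in/2}$ gives $\g=\vf^{p}\oplus A'$. So for large $y$, the subspace
$y^{\bar{E}}e^{iyM}F^{p}$ is the graph of a map $L_{y}:A\to A'$ with
$L_{y}=O(1)$. Then $e^{iyM}F^{p}$ is the graph of
$y^{-\bar{E}}L_{y}y^{\bar{E}}=O(1/y)$.
\end{proof}

\section{Main results}

\subsection{Real nilpotent orbits}

So far $H$ has been arbitrary. We now show that it can be chosen to fix the
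limit point.

\begin{prop}\label{prop key}
In the situation of \eqref{eq setting}, let $F:=\lim_{y\to\omega}F_{y}$. For
every bigrading of $F$ there is an $\hat{N}\in\g_{\RR}^{-1,-1}$ with
$e^{i\hat{N}}F\in D$. If $\omega=\infty$, then $\tW(F)=W=W(N)$.
\end{prop}

\begin{proof}
Put $\ve=1$ if $\omega=0$, and $\ve=-1$ if $\omega=\infty$. Let $H$ grade $W$.
By Proposition \ref{prop rescale} and Lemma \ref{lem split}, the pair
$(n,\gr\tF)$ is split, with $Y=H$. If $\omega=0$, then $\gr F=\gr\tF$. If
$\omega=\infty$, then Lemma \ref{lem limit} gives $\gr F=\theta_{\vf}\gr\tF$,
where $\theta_{\vf}\in\GR$ sends $H$ to $-H$. In either case:
\begin{itemize}
\item[$(*)$] $\gr F$ has a bigrading with $Y=\ve H$, and there is a real
$\hat{N}$ of type $(-1,-1)$ with $e^{i\hat{N}}\gr F\in D$.
\end{itemize}

Let $0\neq v\in F^{p}\cap\overline{F^{q}}$, and let $v_{k}\in\g_{k}$ be its
nonzero component with $\ve k$ least. Then
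$v_{k}\in(\gr F)^{p}\cap\overline{(\gr F)^{q}}$, so $\ve k\geq p+q$ by $(*)$.
Thus
\[
\tW_{-j}(F)\subset\bigoplus_{\ve k\geq j}\g_{k}=W_{\ve j}\qquad\text{for all }j.
\]
Taking $B$-orthogonal complements reverses the inclusion and replaces $j$ by
$1-j$ on both sides. Hence equality holds.

It follows that for any bigrading of $F$, the element $\ve Y$ grades $W$.
Apply $(*)$ with $H=\ve Y$. Now $\gr F=F$, and the bigrading in $(*)$ is the
given one by \eqref{eq unique}. This proves the first assertion.

If $\omega=\infty$, we have shown that $\tW(F)=W$. Also $N\in W_{-2}$ acts on
$\Gr$ as $n$ does, so $W=W(N)$ by Lemma \ref{lem pol}.
\end{proof}

\begin{thm}\label{thm real}
These conditions on a boundary stratum $\cO$ are equivalent:

(A) there are $F\in\cO$ and a nilpotent $N\in F^{-1}\cap\g_{\RR}$ with
$e^{iyN}F\in D$ for all $y>0$;

(B) some point of $\cO$ is the naive limit of a nilpotent orbit;

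(B$'$) every point of $\cO$ is the naive limit of a split nilpotent orbit;

(C) $\cO$ is $D$-polarizable.

\noindent When they hold, the element $\hat{N}$ required in (C) exists for
every $F\in\cO$ and every bigrading of $F$.
\end{thm}

\begin{proof}
$\underline{(A)\text{ or }(B)\implies(C)}:$ Apply Proposition \ref{prop key}
with $\omega=0$ or $\omega=\infty$, and then Lemma \ref{lem pol}. Translating
by $\GR$ gives the last assertion as well.

$\underline{(C)\implies(A),(B),(B')}:$ The pair $(\hat{N},F)$ is split, so
\eqref{eq scale} gives (A). By Lemma \ref{lem limit} its naive limit is
$\theta_{\vf}F$, which lies in $\cO$. Now translate by $\GR$.
\end{proof}

\subsection{Rationality and codimension one}

It remains to prove the two parts of the Theorem. The density argument in the
first, and the use of a transverse curve in the second, come from \cite{KP}.

\begin{thm}\label{thm rational}
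For a boundary stratum $\cO$, each of the following implies the others:

(a) $\cO$ is rational and $D$-polarizable;

(b) $\cO$ contains the naive limit of a nilpotent orbit with $N\in\g_{\QQ}$;

(c) $\cO$ contains some $\hat{B}(N)$ with $N\in\g_{\QQ}$.
\end{thm}

\begin{proof}
$\underline{(b)\implies(a)}:$ By Theorem \ref{thm real}, $\cO$ is
$D$-polarizable. At the naive limit $F$, the filtration $\tW(F)=W(N)$ is
defined over $\QQ$.

$\underline{(a)\implies(b)}:$ Choose $F\in\cO$ with $W:=\tW(F)$ defined over
$\QQ$. By Theorem \ref{thm real}, $F$ is the naive limit of some $(N,\tF)$. By
Proposition \ref{prop key}, $W=W(N)$ is the growth filtration, so that
$N\in W_{-2}$ and $[W_{0},W_{-2}]\subset W_{-2}=[W_{0},N]$. Hence
$X\mapsto e^{X}N$ maps $W_{0}\cap\g_{\RR}$ to $W_{-2}\cap\g_{\RR}$, and is a
submersion at $0$. Its image therefore contains a rational point $e^{X}N$. The
nilpotent orbit $(e^{X}N,e^{X}\tF)$ has naive limit $e^{X}F\in\cO$.

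$\underline{(b)\iff(c)}:$ We must show that the orbit of the naive limit $F$
is a locally constant function of $\tF\in\tilde{B}(N)$. Put $W=W(N)$. Since
$\gr\tF$ has a bigrading with $Y=H$, the symmetry
$\dim\g^{p,q}=\dim\g^{q,p}$ gives, for a fixed large $r$,
\[
\sum_{p>-r}\dim(\tF^{p}\cap W_{k})=\sum_{j\leq k}\big(r+\tfrac{j}{2}\big)\dim\Gr_{j}.
\]
The terms on the left are upper semicontinuous with constant sum, hence
locally constant. By Lemma \ref{lem limit}, $F$ is then continuous in $\tF$,
and its Hodge numbers on $\Gr^{W}$ are locally constant. As $W=\tW(F)$, these
numbers are the $\dim\g^{p,q}$ of $F$. By \eqref{eq normal}, the dimension of
the orbit of $F$ is locally constant. But the orbits are finite in number and
semialgebraic, and so none meets the closure of another of the same dimension.
\end{proof}

\begin{prop}\label{prop one}
A boundary stratum $\cO$ of real codimension one is $D$-polarizable.
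\end{prop}

\begin{proof}
Choose $F\in\cO$ and a bigrading. By \eqref{eq normal}, $\Lambda$ is spanned
by one real vector $X$. If $\g^{-1,q}$ vanished for all $q<0$, then
bracket-generation would put every $\g^{p,q}$ with $p<0$ in the subalgebra
$\overline{F^{0}}$, giving $\Lambda=0$. So $X\in\g^{-1,q}$ for some $q$, and
$q=-1$ because $X$ is real. By \eqref{eq normal} again, the map
\[
\GR\times\RR\to\check{D},\qquad(g,t)\mapsto ge^{itX}F
\]
is a submersion at $(1,0)$. Its image contains a neighborhood of $F$, and so
meets $D$. Thus $e^{itX}F\in D$ for some $t$, and Lemma \ref{lem pol} applies
to $\hat{N}=tX$.
\end{proof}

\section{A counterexample}

We conclude with a boundary stratum of $D$ which is rational and polarizable,
but contains no naive limit of a nilpotent orbit in $D$.

Let $V=V_{4}\oplus V_{2}$ be an orthogonal sum of symplectic spaces over
$\QQ$, with form $Q$. Here $V_{2}$ is a plane, and $V_{4}$ is the space of
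polynomials in $x$ of degree $\leq3$ with an $\mathfrak{sl}_{2}$-invariant
form. Put $G=PSp(V)$ and $h(u,v)=iQ(u,\bar{v})$. Let $\check{D}$ be the
variety of pairs $\ell\subset L$, with $\ell$ a line and $L$ a Lagrangian in
$V_{\CC}$. Define $D$ by requiring $h$ to be positive on $\ell$ and negative
on its $h$-orthogonal complement in $L$. Define $D'$ by the opposite signs.
These are the period domains with Hodge numbers $(1,2,2,1)$ for the two
polarizations $\pm Q$. The two signs induce the same form on
$\g\cong\mathrm{Sym}^{2}V_{\CC}$, so $D$ and $D'$ are both components of $\Dp$.

Choose $w\in V_{2,\CC}$ with $h(w,w)=1$, and let $\cO$ be the orbit of
\[
F=\big(\langle x^{3}\rangle\subset\langle x^{3},x^{2},w\rangle\big).
\]
Assigning the types $(k,k)$, $(2,1)$, $(1,2)$ to $x^{k}$, $w$, $\bar{w}$
induces a bigrading of $F$ on $\g$. Its element $Y$ is rational, so $\tW(F)$
is defined over $\QQ$.

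\emph{The orbit $\cO$ lies in $\partial D$.} The real Lagrangian
$\langle x^{3},x^{2}\rangle$ of $V_{4,\CC}$ is a limit of $h$-negative
Lagrangians $L_{t}$. Choose $v_{t}\in L_{t}$ tending to $x^{3}$, and put
$\delta_{t}:=(-2h(v_{t},v_{t}))^{1/2}$, which tends to $0$. Then
$v_{t}+\delta_{t}w$ is positive, and $L_{t}\oplus\langle w\rangle$ has
signature $(1,2)$. So the flags
$\langle v_{t}+\delta_{t}w\rangle\subset L_{t}\oplus\langle w\rangle$ lie in
$D$, and they tend to $F\notin D$.

\emph{It is polarizable.} Let $N$ be $d/dx$ on $V_{4}$ and $0$ on $V_{2}$. As
in the proof of Lemma \ref{lem pol}, the vectors $(x+i)^{3-a}(x-i)^{a}$ are
$h$-orthogonal with alternating signs. Hence one of the two flags
$e^{\pm iN}F$ lies in $D'$, and Lemma \ref{lem pol} gives (i) and (ii).

\emph{It contains no naive limit.} Any $\hat{N}\in\g_{\RR}^{-1,-1}$ kills $w$
and preserves $V_{4,\CC}$, for reasons of type. In the flag $e^{i\hat{N}}F$,
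the positive vector $w$ therefore belongs to the Lagrangian and is
$h$-orthogonal to the line. So $e^{i\hat{N}}F\notin D$, and we conclude by
Theorem \ref{thm real}.

\begin{rem}
The discrepancy with \cite{KP} comes from Lemma 5.12 of that paper. A split
polarized mixed Hodge structure on $\g$ has $e^{iyN}F\in\Dp$, but not
necessarily $e^{iyN}F\in D$. In \cite{GGR,Ro,KPR}, polarizable strata are
instead defined as those containing a naive limit. By Theorem \ref{thm real},
that notion, taken relative to $D$, is $D$-polarizability.
\end{rem}

\end{document}
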